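\documentclass{amsart}

\usepackage[hmarginratio=1:1]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\XXc}{\mathcal X}
\newcommand{\UUc}{\mathcal U}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pmatrixtwo}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smmatrix}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}
\subjclass[2020]{11L05, 11L07}
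\keywords{Kloosterman sums, symplectic group, torus orbits}

\title{A Short Proof of Felber's Bound for Symplectic Kloosterman Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Felber's bound for $\Sp(2n)$ Kloosterman sums with powerful moduli, by writing the sum as an average of products of $n$ sums in one variable. The argument is elementary and treats all primes together. Combined with Weil's bound, it gives a sharper estimate that also covers prime moduli.
\end{abstract}
\maketitle

\section{Introduction}
Kloosterman sums make up the arithmetic side of the Petersson and Kuznetsov formulas, and bounds for them lead to bounds for Fourier coefficients of automorphic forms. In higher rank, the sums attached to a Borel subgroup have been estimated by Stevens and by Blomer and Man for $\GL(n)$ \cite{Ste87,BM24}, and by Man for $\Sp(4)$ \cite{Man22}, among others. This note is about the sums attached to the Siegel parabolic subgroup of $\Sp(2n)$.

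Let $Q,T$ be half-integral symmetric matrices of size $n$ and let $C\in\Mat_n(\ZZ)$ be non-singular. With $e(M):=e^{2\pi i\tr(M)}$, we set
$$K_n(Q,T;C):=\sum_{\smmatrix ABCD}e(AC^{-1}Q+C^{-1}DT).$$
Here $\smmatrix ABCD$ runs over the elements of $\Sp_{2n}(\ZZ)$ with bottom-left block $C$, taken on both sides modulo the group $\Gamma_\infty$ of matrices $\smmatrix{I_n}X0{I_n}\in\Sp_{2n}(\ZZ)$. The Smith normal form and the Chinese remainder theorem reduce the study of these sums to the moduli
\begin{equation}\label{eq modulus}
C=\diag(p^{\sigma_1},\dots,p^{\sigma_n}),\qquad p\text{ prime},\quad 0\leq\sigma_1\leq\dots\leq\sigma_n,
\end{equation}
see \cite[Section 2]{Fel25}. For these, the trivial bound is $\prod_ip^{(n-i+1)\sigma_i}$. The savings are expressed with the following submatrices of $Q=(q_{jk})$:
$$Q_i:=(q_{jk})_{\sigma_j,\sigma_k\geq\sigma_i},\qquad
Q_i':=\begin{cases}(q_{jk})_{\sigma_j\geq1,\ \sigma_k\geq2}&\text{if }\sigma_i=1,\\ Q_i&\text{otherwise.}\end{cases}$$
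Our aim is a new proof of the main theorem of \cite{Fel25}.

\begin{theorem}[Felber]\label{thm Felber}
Let $p$ be any prime and let $Q,T$ be half-integral symmetric matrices.
\begin{enumerate}
\item If $\sigma=2\mu+\nu\geq2$ with $\nu\in\{0,1\}$, then
$$K_n(Q,T;p^\sigma I_n)\ll_np^{\sigma n^2/2}(p^\mu,2Q,2T)^n(p^\nu,2Q,2T)^{n/2}.$$
\item If $C$ is as in \eqref{eq modulus} with $\sigma_n\geq2$, and $\sigma_i=2\mu_i+\nu_i$ with $\nu_i\in\{0,1\}$, then
$$K_n(Q,T;C)\ll_n\prod_{i=1}^np^{(n-i+1/2)\sigma_i}(p^{\mu_i},2Q_i')(p^{\nu_i},2Q_i')^{1/2}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
Our $Q_i'$ are the matrices used in Felber's proof. The statement in \cite{Fel25} calls ``size'' the index at which $Q_i'$ begins. Its proof also starts by discarding the rows and columns with $\sigma_j=0$, on which the sum does not depend.
\end{remark}

For $n=2$, non-trivial bounds go back to Kitaoka \cite{Kit84} and were sharpened by T\'oth \cite{Tot13}. For general $n$, the only earlier proof of Theorem \ref{thm Felber} that we know is Felber's. It applies stationary phase in all $n(n+1)/2$ variables. One must then estimate two kinds of matrix Gauss sums and count the solutions of a quadratic matrix congruence. This takes a long case analysis, and a second one for $p=2$.

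We start from the observation that the expected saving $\prod_ip^{\sigma_i/2}$ is square-root cancellation in only $n$ variables, with moduli $p^{\sigma_1},\dots,p^{\sigma_n}$. These variables can be exhibited. The sum runs over symmetric matrices $Y$, which we diagonalize as $Y=\sum_i\delta_iu_iu_i^t$ (Section \ref{sec elementary}). Multiplying each vector $u_i$ by a unit produces a product of $n$ sums in one variable (Section \ref{sec torus}). The $i$-th of them is small unless $u_i^tQu_i$ is highly divisible by $p$, and it remains to average over the vectors (Section \ref{sec mean}). Pointwise bounds would lose factors of size $\sigma_i$ in this last step, because $\int_{\ZZ_p}\abs{x^2}_p^{-1/2}dx$ diverges. The substitution $u_i\mapsto u_i+2xu_j$, for a suitable $j$, removes the loss. No matrix Gauss sum or matrix congruence appears. The proof uses no result of \cite{Fel25}, and it does not use Weil's bound.

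Splitting a Kloosterman sum into torus orbits, each giving a product of classical sums, is an idea of Stevens \cite{Ste87}; see \cite{Man22,CLYY26} for later developments. In our setting the diagonal torus does not give such a product, so we let the torus depend on a diagonalization of $Y$ and average over the diagonalizations. As in \cite{Fel25}, we group equal exponents $\sigma_i$ into blocks and separate the blocks by Schur complements. Lemmas \ref{lem diagonalization} and \ref{lem stationary phase} are variants of classical facts, which we prove for completeness.

In Section \ref{sec application}, we insert Weil's bound at one point of the argument and obtain a stronger result.

\begin{theorem}\label{thm Weil type}
For all half-integral symmetric $Q,T$ and every $C$ as in \eqref{eq modulus}, we have
$$K_n(Q,T;C)\ll_n\prod_{i=1}^np^{(n-i+1/2)\sigma_i}(p^{\sigma_i},2Q_i)^{1/2}.$$
In particular, $K_n(Q,T;p^\sigma I_n)\ll_np^{\sigma n^2/2}(p^\sigma,2Q,2T)^{n/2}$ for all $\sigma\geq1$.
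\end{theorem}

For $C=pI_n$ with $p$ odd, this implies the bound $p^{n(n+1)/2-r/2}$, where $r$ is the larger of the ranks of $Q$ and $T$ modulo $p$. That bound is quoted in \cite[Theorem 1.2]{Fel25} from forthcoming work attributed there to M\'arton, T\'oth and Z\'abr\'adi; see also \cite{TZ26}. We have not seen their estimates, which may be more precise.

\subsection{Notations}
The symmetric matrices of size $n$ over a ring $R$ form the set $\XXc_n(R)$. A symmetric matrix $Q$ is half-integral if $2Q$ is integral with even diagonal. We put $Q[u]:=u^tQu$. Inside a greatest common divisor, a matrix stands for the list of its entries. The standard basis vectors are $e_1,\dots,e_n$.

We write $\abs\cdot_p$ for the $p$-adic absolute value and $\norm\cdot$ for its maximum over the entries of a vector or matrix. The function $e$ extends to $p$-adic matrices through $\QQ_p/\ZZ_p=\ZZ[1/p]/\ZZ$. Haar measure on $\QQ_p$ gives volume 1 to $\ZZ_p$, and $d^\times w$ is the Haar probability measure on $\ZZ_p^\times$. Implied constants depend at most on $n$. In particular, bounded powers of $\abs2_p$ are absorbed in them.

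\section{Elementary properties}\label{sec elementary}
From now on, $C$ is as in \eqref{eq modulus}.

\subsection{A sum over symmetric matrices}
Let
$$\Omega:=\{Y\in\XXc_n(\QQ_p)\mid YC\in\GL_n(\ZZ_p)\},\qquad S:=C^{-1}TC^{-1}.$$

\begin{lemma}\label{lem symmetric sum}\
\begin{enumerate}
\item We have $K_n(Q,T;C)=K_n(T,Q;C)$.
\item If $\sigma_1=0$, deleting the first row and column of $Q$, $T$ and $C$ does not change the sum (with $K_0:=1$).
\item If $\sigma_1\geq1$, then
\begin{equation}\label{eq symmetric sum}
K_n(Q,T;C)=\sum_{Y\in\Omega/\XXc_n(\ZZ_p)}e(YQ+Y^{-1}S),
\end{equation}
and this sum has at most $\prod_ip^{(n-i+1)\sigma_i}$ terms.
\end{enumerate}
\end{lemma}

\begin{proof}
The rational symplectic matrices with bottom-left block $C$ are the matrices
$$\pmatrixtwo{I_n}Y0{I_n}\pmatrixtwo0{-C^{-1}}C0\pmatrixtwo{I_n}Z0{I_n}=\pmatrixtwo{YC}{YCZ-C^{-1}}C{CZ}$$
with $Y,Z$ symmetric. Hence $K_n(Q,T;C)$ is the sum of $e(YQ+ZT)$ over the $Y,Z\in\XXc_n(\QQ)/\XXc_n(\ZZ)$ for which
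\begin{equation}\label{eq integrality}
YC,\quad CZ,\quad YCZ-C^{-1}\quad\text{are integral.}
\end{equation}
All denominators are powers of $p$, so we may equally take $Y,Z$ in $\XXc_n(\QQ_p)/\XXc_n(\ZZ_p)$.

(1) Transposing \eqref{eq integrality} exchanges $Y$ and $Z$.

(2) If $\sigma_1=0$, the first rows and columns of $Y$ and $Z$ are integral, and we may take them to be zero. Then \eqref{eq integrality} becomes the same condition in size $n-1$.

(3) If $\sigma_1\geq1$, then $(YC)(CZ)^t-I_n=(YCZ-C^{-1})C$ is divisible by $p$, so $Y\in\Omega$. For $Y\in\Omega$, the third condition in \eqref{eq integrality} says that $Z-(CYC)^{-1}$ is integral. It implies the second, since $C(CYC)^{-1}$ is the inverse of $(YC)^t$. This gives \eqref{eq symmetric sum}. Finally, $Y$ is determined by its entries $y_{ji}\in p^{-\sigma_i}\ZZ_p/\ZZ_p$ with $j\geq i$.
\end{proof}

Deleting an index with $\sigma_i=0$ does not change the bounds in our theorems either. We therefore assume that $\sigma_1\geq1$.

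\subsection{Diagonalization}
A \emph{block} is a maximal set $J\subseteq\{1,\dots,n\}$ on which $\sigma_i$ is constant. Consider the compact group of block lower triangular matrices
$$P:=\{g\in\GL_n(\ZZ_p)\mid g_{ij}=0\text{ whenever }\sigma_i<\sigma_j\}.$$
For $g\in P$, we have $CgC^{-1}\in\GL_n(\ZZ_p)$ and $gYg^tC=g(YC)(CgC^{-1})^t$. So $P$ acts on $\Omega$ and on $\Omega/\XXc_n(\ZZ_p)$ by $Y\mapsto gYg^t$. The next lemma is a form of the Jordan splitting (compare \cite[Chapter 8]{Cas78}). Allowing a denominator 2 makes it valid for every prime.

\begin{lemma}\label{lem diagonalization}
Every $P$-orbit in $\Omega$ contains a matrix $V\Delta V^t$, where $V$ is block diagonal, $V$ and $2V^{-1}$ are integral, and $\Delta=\diag(\delta_1,\dots,\delta_n)$ with $\abs{\delta_i}_p\geq p^{\sigma_i}$.
\end{lemma}

\begin{proof}
Let $s$ be the size of the first block and write $C=\diag(p^{\sigma_1}I_s,C_1)$. The first $s$ columns of $Y\in\Omega$ are $p^{-\sigma_1}\binom WX$ with $W,X$ integral. The top-right corner $p^{-\sigma_1}X^tC_1$ of $YC$ is divisible by $p$, so $W\in\GL_s(\ZZ_p)$. Acting by $\smmatrix{I_s}0{-XW^{-1}}{I_{n-s}}\in P$ removes $X$. By repeating this, we make $Y$ block diagonal, with blocks $p^{-\sigma}W$ where $W$ is symmetric and invertible over $\ZZ_p$.

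After a change of basis over $\ZZ_p$, each $W$ is a direct sum of matrices of size 1 or 2. Indeed, we can split off a unit diagonal entry if there is one, and otherwise the principal 2 by 2 submatrix through any unit entry. Consider a summand $\smmatrix abbc$. Its determinant is a unit, so one of the values $a$, $c$, $a+2b+c$ divides 2 in $\ZZ_p$. After another change of basis, it is $a$. We conclude with the identity
\[\pmatrixtwo abbc=\pmatrixtwo a0b1\pmatrixtwo{1/a}00{(ac-b^2)/a}\pmatrixtwo ab01.\qedhere\]
\end{proof}

\section{Torus averaging argument}\label{sec torus}
In this section, we bound $K_n(Q,T;C)$ in terms of the normalized one-variable sums
$$k(a,b):=\int_{\ZZ_p^\times}e(aw^2+bw^{-2})\,d^\times w,\qquad a,b\in\QQ_p.$$

Let $V,\Delta$ be as in Lemma \ref{lem diagonalization}. We give $\UUc:=PV$ the probability measure $dU$ coming from the Haar measure of $P$. It is proportional to the additive Haar measure on block lower triangular matrices, since the latter is $P$-invariant. Moreover,
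\begin{equation}\label{eq invariance}
U\mapsto Uh\text{ preserves }\UUc\text{ and }dU\text{ if }h\in P\text{ and }h-I_n\in2\Mat_n(\ZZ_p),
\end{equation}
because then $VhV^{-1}=I_n+V(h-I_n)V^{-1}$ lies in $P$. For $U\in\UUc$, let $u_i$ be the $i$-th column of $U$, and let $u_i^*$ be the transpose of the $i$-th row of $U^{-1}$. For a block $J$, put
$$\Phi_J(U):=\prod_{i\in J}\bigl\lvert k(\delta_iQ[u_i],\delta_i^{-1}S[u_i^*])\bigr\rvert\leq1.$$

\begin{proposition}\label{pro torus}
For some $V,\Delta$ as in Lemma \ref{lem diagonalization}, we have
$$\abs{K_n(Q,T;C)}\leq\prod_{i=1}^np^{(n-i+1)\sigma_i}\cdot\int_\UUc\prod_J\Phi_J(U)\,dU.$$
\end{proposition}

\begin{proof}
Let $F(Y)=e(YQ+Y^{-1}S)$. Each $g\in P$ permutes the terms of \eqref{eq symmetric sum}, so we may replace $F(Y)$ there by its mean $\int_PF(gYg^t)\,dg$. Take the $Y$ for which this mean has the largest modulus, and choose $V\Delta V^t$ in its orbit. The mean is then
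$$\int_\UUc F(U\Delta U^t)\,dU=\int_\UUc\prod_{i=1}^ne\bigl(\delta_iQ[u_i]+\delta_i^{-1}S[u_i^*]\bigr)\,dU.$$
Every unit lies in $1+2\ZZ_p$, so \eqref{eq invariance} applies to $h=\diag(w_1,\dots,w_n)$ with $w_i\in\ZZ_p^\times$. This substitution multiplies $u_i$ by $w_i$ and $u_i^*$ by $w_i^{-1}$. Averaging over the $w_i$ turns the $i$-th factor into $k(\delta_iQ[u_i],\delta_i^{-1}S[u_i^*])$.
\end{proof}

\section{One-variable sums and a mean value problem}\label{sec mean}
We now estimate $k(a,b)$, first pointwise and then on average. From this we deduce a bound for the mean of $\Phi_J$, and Theorem \ref{thm Felber} follows. We need two simple facts. For $M$ a power of $p$, summing a geometric series gives
\begin{equation}\label{eq geometric}
\int_{\abs a_p\leq M}\abs a_p^{-1/2}\,da\ll M^{1/2}.
\end{equation}
A polynomial $f\in\QQ_p[x]$ of degree at most 2 is constant or takes each value at most twice. So for $\varphi\geq0$, the change of variables formula gives
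\begin{equation}\label{eq change of variables}
\int_{\ZZ_p}\varphi(f(x))\abs{f'(x)}_p\,dx\leq2\int_{\QQ_p}\varphi(a)\,da.
\end{equation}

\subsection{One-variable sums}
Let $\rho=p$ if $p$ is odd and $\rho=8$ if $p=2$. The first lemma is the usual stationary phase computation, which goes back to Sali\'e \cite{Sal32}; see also \cite[Section 12.3]{IK04}.

\begin{lemma}\label{lem stationary phase}
Suppose that $\max\{\abs a_p,\abs b_p\}=p^m>\rho$. Then $k(a,b)\ll p^{-m/2}$, and $k(a,b)=0$ unless $\abs a_p=\abs b_p$.
\end{lemma}

\begin{proof}
Let $r=\lfloor m/2\rfloor$, $\alpha=aw^2$ and $\beta=bw^{-2}$. For $z\in p\ZZ_p$, the phase at $w(1+z)$ is
$$\alpha+\beta+2(\alpha-\beta)z+(\alpha+3\beta)z^2\pmod{p^{-m}z^3\ZZ_p}.$$
Averaging over $z\in p^{m-r}\ZZ_p$ shows that only the $w$ with $\abs{2(\alpha-\beta)}_p\leq p^{m-r}$ contribute. Since $p^m>\rho$, this condition forces $\abs{\alpha-\beta}_p<p^m$, hence $\abs a_p=\abs b_p$. It then reads $2(w^4-b/a)\in p^r\ZZ_p$, which confines $w$ to $O(1)$ classes modulo $p^r$. Thus $k(a,b)\ll p^{-r}$, and this suffices if $m$ is even or $p=2$.

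Otherwise $m=2r+1\leq3r$, and on each of these classes $\abs{\alpha+3\beta}_p=\abs{4\alpha}_p=p^m$. The mean over $z\in p^r\ZZ_p$ is then a normalized quadratic Gauss sum modulo $p$, which has modulus $p^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem mean value}
Let $b\in\QQ_p$ and let $f\in\QQ_p[x]$ have degree at most 2, with $\Lambda:=\abs{f'(0)}_p\neq0$. Then
$$\int_{\ZZ_p}\abs{k(f(x),b)}\,dx\ll\Lambda^{-1/2}.$$
\end{lemma}

\begin{proof}
Let $\varphi(a)=\abs{k(a,b)}$ and $R=\max\{\rho,\abs b_p\}$. By Lemma \ref{lem stationary phase}, $\varphi$ vanishes for $\abs a_p>R$. Also $\varphi\ll(p/R)^{1/2}$, trivially if $R=\rho$ and by the same lemma otherwise. Opening the square and integrating over $a$ first, we get
$$\int_{\abs a_p\leq R}\varphi(a)^2\,da\leq R\iint_{\abs{w_1^2-w_2^2}_p\leq1/R}d^\times w_1\,d^\times w_2\ll1.$$
Hence $\int_{\QQ_p}\varphi\ll R^{1/2}$ by Cauchy--Schwarz. By \eqref{eq change of variables}, the $x$ with $\abs{f'(x)}_p^2\geq R\Lambda$ contribute $O(\Lambda^{-1/2})$.

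Since $R\Lambda$ is a power of $p$, the other $x$ satisfy $\abs{f'(x)}_p\leq\lambda:=(R\Lambda/p)^{1/2}$. They have measure at most $\lambda/\Lambda$. Indeed, if $\lambda<\Lambda$ and such an $x\in\ZZ_p$ exists, then the slope of $f'$ has absolute value at least $\Lambda$. Their contribution is therefore $\ll(p/R)^{1/2}\lambda/\Lambda=\Lambda^{-1/2}$.
\end{proof}

\subsection{The mean over one block}
Let $J$ be a block of size $s$ with exponent $\sigma$. Write $Q_J$ for the common value of the $Q_i$ with $i\in J$, and $N$ for its size. Its rows and columns keep their indices from $Q$. We put
$$L:=p^\sigma/(p^\sigma,2Q_J).$$
We call $J$ \emph{exceptional} if $L=p$ and $p^\sigma$ divides every column of $2Q_J$ whose index is not in $J$.

If $\sigma_j\geq\sigma$, only the last $N$ coordinates of $u_j$ can be non-zero. We view such a column as a vector of $\ZZ_p^N$, so that $Q[u_j]=Q_J[u_j]$. Since $V$ is block diagonal, $\UUc$ is the product over the blocks of the sets $\UUc_J$ of possible tuples $(u_i)_{i\in J}$. If $V_J$ is the corresponding block of $V$, then
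$$\UUc_J=\left\{\tbinom GXV_J\,\middle|\,G\in\GL_s(\ZZ_p),\ X\in\Mat_{N-s,s}(\ZZ_p)\right\}\subseteq(\ZZ_p^N)^s.$$
This set has volume $\abs{\det V_J}_p^N\prod_{r=1}^s(1-p^{-r})\gg1$.

\begin{proposition}\label{pro block}
Suppose that $J$ is not exceptional, and fix the columns of $U$ outside $J$. Then the mean of $\Phi_J$ over $\UUc_J$ is $O(L^{-s/2})$.
\end{proposition}

\begin{proof}
We may assume that $L>1$, so that $L=p^\sigma\norm{2Q_J}$. As $\UUc_J$ has volume $\gg1$, it is enough to bound the integral of $\Phi_J$ for the Haar measure of $(\ZZ_p^N)^s$.

\emph{Step 1: choice of a column.} Let $\chi$ be the indicator function of $\{u\in\ZZ_p^N\mid\norm{Q_Ju}\geq\norm{2Q_J}\}$. Let $l$ be the index of a column of $Q_J$ of maximal norm, with $l\notin J$ if possible. The matrix $2U^{-1}$ is integral and block lower triangular, so $2e_l$ is a $\ZZ_p$-linear combination of the $u_j$ with $\sigma_j\geq\sigma_l$. One of these vectors must have $\chi(u_j)=1$. It therefore suffices to bound
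$$\mathcal I:=\int_{\UUc_J}\chi(u_j)\Phi_J(U)\prod_{i\in J}du_i$$
for each fixed $j$ with $\sigma_j\geq\sigma_l$.

Let $\kappa(a)=1$ if $\abs a_p\leq\rho$ and $\kappa(a)=\abs a_p^{-1/2}$ otherwise, so that $k(a,b)\ll\kappa(a)$ by Lemma \ref{lem stationary phase}. Put $\omega(u)=\chi(u)\kappa(\delta_jQ_J[u])$ if $j\in J$, and $\omega=\chi$ if $j\notin J$. With $J'=J\setminus\{j\}$, we have
$$\mathcal I\ll\int_{\UUc_J}\omega(u_j)\prod_{i\in J'}\bigl\lvert k(\delta_iQ_J[u_i],\delta_i^{-1}S[u_i^*])\bigr\rvert\prod_{i\in J}du_i.$$

\emph{Step 2: shearing along this column.} For $x_i\in\ZZ_p$, let $h=I_n+2\sum_{i\in J'}x_ie_je_i^t$. This matrix lies in $P$ because $\sigma_j\geq\sigma$. The map $U\mapsto Uh$ replaces $u_i$ by $u_i+2x_iu_j$ for $i\in J'$ and fixes all other columns. It preserves $\UUc_J$ by \eqref{eq invariance}, and it has Jacobian 1. On the other hand, $h^{-1}U^{-1}$ differs from $U^{-1}$ only in row $j$. So the vectors $u_i^*$ with $i\in J'$ do not move.

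We make this substitution and average over the $x_i$. Each $x_i$ occurs in a single factor, and only in the first argument of $k$. Lemma \ref{lem mean value} applies with $f(x)=\delta_iQ_J[u_i+2xu_j]$, for which $f'(0)=4\delta_iu_i^tQ_Ju_j$. After enlarging the domain by positivity, we obtain
$$\mathcal I\ll\int_{(\ZZ_p^N)^s}\omega(u_j)\prod_{i\in J'}\abs{\delta_iu_i^tQ_Ju_j}_p^{-1/2}\prod_{i\in J}du_i.$$
If $\chi(u_j)=1$, the linear form $u_i\mapsto\delta_iu_i^tQ_Ju_j$ is uniformly distributed on a disc around 0 of radius at least $L$. By \eqref{eq geometric}, each integral over $u_i$ with $i\in J'$ is $O(L^{-1/2})$. This finishes the proof if $j\notin J$.

\emph{Step 3: the remaining integral.} If $j\in J$, we still have to show that $\int_{\ZZ_p^N}\omega\ll L^{-1/2}$. In this case $l\in J$, so no column of $Q_J$ outside $J$ has maximal norm. Since $J$ is not exceptional, it follows that $L\geq p^2$.

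Let $f(u)=\delta_jQ_J[u]$ and $M=\abs{\delta_j}_p\norm{Q_J}\geq L$. We have $\abs{f(u)}_p\leq M$ on $\ZZ_p^N$. The gradient of $f$ is $2\delta_jQ_Ju$, so $\chi(u)\ll M^{-1}\sum_r\abs{\partial_rf(u)}_p$. Applying \eqref{eq change of variables} in the $r$-th coordinate and then \eqref{eq geometric}, we get
\begin{equation}\label{eq last integral}
\int_{\ZZ_p^N}\omega(u)\,du\ll\frac1M\int_{\abs a_p\leq M}\kappa(a)\,da\ll\frac{p+M^{1/2}}M.
\end{equation}
This is $O(L^{-1/2})$ because $M\geq L\geq p^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Felber}]
Let $\gamma_i=(p^{\mu_i},2Q_i')^2(p^{\nu_i},2Q_i')$. We claim that, for every block $J$ and every choice of the other columns, the mean of $\Phi_J$ over $\UUc_J$ is
\begin{equation}\label{eq block bound}
\ll\prod_{i\in J}(\gamma_i/p^{\sigma_i})^{1/2}.
\end{equation}
If $J$ is not exceptional, this follows from Proposition \ref{pro block}, since $\gamma_i\geq(p^{\sigma_i},2Q_i')\geq(p^{\sigma_i},2Q_i)$. Suppose that $J$ is exceptional and let $i\in J$. If $\sigma_i\geq2$, then $p^{\sigma_i-1}$ divides $2Q_i'$, and $\mu_i,\nu_i\leq\sigma_i-1$. If $\sigma_i=1$, then $2Q_i'$ consists of the columns of $2Q_J$ outside $J$, so it is divisible by $p$. In both cases $\gamma_i=p^{\sigma_i}$, and \eqref{eq block bound} holds because $\Phi_J\leq1$.

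Since $U$ is block lower triangular, the rows of $U^{-1}$ with index in $J$ do not depend on the columns of $U$ in later blocks. Hence $\Phi_J$ does not depend on them either. In Proposition \ref{pro torus}, we can thus integrate over one block at a time, from the last to the first, and apply \eqref{eq block bound} each time. This proves (2).

For (1), Lemma \ref{lem symmetric sum} (1) allows us to assume that $\norm Q\geq\norm T$. Then $(p^r,2Q)=(p^r,2Q,2T)$ for all $r\geq0$. Now (1) follows from (2), because $Q_i'=Q$ and $\sum_i(n-i+1/2)=n^2/2$.
\end{proof}

\section{Application}\label{sec application}
The exceptional blocks arose only because we bounded $k(a,b)$ trivially for $\abs a_p=p$. Weil's bound removes them.

\begin{proof}[Proof of Theorem \ref{thm Weil type}]
Let $p$ be odd and $\abs b_p\leq\abs a_p=p$. Then
$$(p-1)k(a,b)=\sum_{x\in(\ZZ/p\ZZ)^\times}\left(1+\left(\frac xp\right)\right)e(ax+bx^{-1})$$
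is a Kloosterman sum plus a Sali\'e sum. Each has modulus at most $2p^{1/2}$ \cite{Wei48,Sal32}. Together with Lemma \ref{lem stationary phase} and the bound $\abs k\leq1$, this gives $k(a,b)\ll\abs a_p^{-1/2}$ for all $p$, $a$ and $b$.

We may therefore take $\kappa(a)=\abs a_p^{-1/2}$ in the proof of Proposition \ref{pro block}. The term $p$ disappears from \eqref{eq last integral}, so the condition $L\geq p^2$ is not needed and the proposition holds for every block. Integrating block by block in Proposition \ref{pro torus} gives the first bound. The second follows from the symmetry in $Q$ and $T$, as before.
\end{proof}

\begin{remark}
The exponent $n^2/2$ cannot be lowered without further hypotheses on $Q$ and $T$. Take $n\geq2$, $p$ odd, $C=p^{2\mu}I_n$ with $\mu\geq1$, $Q=e_1e_1^t$ and $T=e_2e_2^t$. Then we are summing $e(p^{-2\mu}(WQ+W^{-1}T))$ over the invertible symmetric $W$ modulo $p^{2\mu}$. The sum over a class modulo $p^\mu$ vanishes unless $WQW\equiv T$, that is, unless $We_1\equiv\pm e_2\pmod{p^\mu}$. On such a class the summand is constant, and a representative with $We_1=\pm e_2$ shows that it equals 1. Hence $K_n(Q,T;C)\gg p^{\mu n(n+1)-\mu n}=p^{\mu n^2}$.
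\end{remark}

\end{document}
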